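\documentclass{amsart}
\usepackage{amssymb}

\def\Dfn#1{{\sf #1}}
\def\NN{{\rm NN}}
\def\NC{{\rm NC}}
\def\Pan{{\sf Pan}}
\def\Krew{{\sf Krew}}
\def\Camb{{\sf Camb}}
\def\Sh{{\sf Sh}}
\def\A{{\sf A}}
\def\supp{\operatorname{supp}}
\def\Mov{\operatorname{Mov}}
\def\Ht{\operatorname{ht}}
\def\sgn{\operatorname{sgn}}
\def\Z{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{conj}{Panyushev's Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A bijection between $\NN$ and $\NC$ for every Coxeter element]{A uniform bijection between nonnesting and noncrossing partitions for every Coxeter element}
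\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armstrong, Stump and Thomas found a bijection from nonnesting to noncrossing partitions, for a bipartite Coxeter element, that turns the Panyushev complement into the Kreweras complement. We extend their theorem to every Coxeter element of every Weyl group. The new bijection preserves supports, has a closed formula, and is equivariant for three cyclic actions at once: the Kreweras complement, Cambrian rotation, and the positive Kreweras map. The Kreweras statement was known in types $A$ and $C$. As consequences, we prove Panyushev's conjecture on the order of his map on the non-simple positive roots, and we answer a question of Krattenthaler and Stump. Our arguments do not use the classification of root systems, but they take the Armstrong--Stump--Thomas theorem, whose proof does, as an input.
\end{abstract}

\maketitle

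\section{Introduction}

We start with the maps that are to be compared.

\subsection{Panyushev complementation}
Let $\Phi\supseteq\Phi^+\supseteq\Delta=\{\alpha_s:s\in S\}$ be a finite crystallographic root system of rank $r$ with its positive and simple roots. Let $W$ be its Weyl group and $w_\circ$ the longest element. For $J\subseteq S$ we write $W_J$, $\Phi_J$, $\Delta_J$ for the parabolic data.

We regard the \Dfn{nonnesting partitions} $\NN(W)$ as the order ideals of the root poset $\Phi^+$. The \Dfn{support} of an ideal is $\supp(I)=\{s:\alpha_s\in I\}$. The \Dfn{Panyushev complement} $\Pan(I)$ is the ideal generated by the minimal elements of $\Phi^+\setminus I$.

The \Dfn{toggle} $t_\beta$ adds $\beta$ to an ideal, or removes it, when the result is an ideal, and otherwise does nothing. Two toggles commute unless one root covers the other. Cameron and Fon-Der-Flaass \cite{CF} showed that $\Pan$ is obtained by toggling each root once, from the top of the poset to the bottom.

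Williams \cite{W13,W14} proposed letting the order of the toggles depend on a \Dfn{Coxeter element} $c=s_1\cdots s_r$, that is, on a product of the elements of $S$ in some order. Let $a_1\cdots a_N$ be the leftmost reduced subword for $w_\circ$ in $(s_1\cdots s_r)^\infty$. The roots $\beta_i=a_1\cdots a_{i-1}\alpha_{a_i}$ list $\Phi^+$.

\begin{definition}
Put $\Pan_c:=t_{\beta_1}\circ t_{\beta_2}\circ\cdots\circ t_{\beta_N}$. Let $\Pan_c^+$ be the same product with the toggles of the simple roots left out.
\end{definition}

The inverse of $\Pan_c$ is the \Dfn{Kroweras complement} of \cite{DFISTW}.

Let $\NN_+(W)$ be the set of ideals containing $\Delta$. These may be identified with the ideals of the poset $\Phi^+\setminus\Delta$, which has its own Panyushev complement $\Pan_+$. The following is the periodicity part of \cite[Conjecture~2.2]{Pan}. It is recorded as open in \cite[Conjecture~7.8]{KS}, where the case distinction is corrected.

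\begin{conj}
Let $W$ be irreducible, with Coxeter number $h$. Then $\Pan_+^{h-1}$ is the involution of $\NN_+(W)$ induced by $-w_\circ$. The order of $\Pan_+$ is $h-1$ if $-w_\circ$ fixes every non-simple positive root, and is $2h-2$ otherwise.
\end{conj}

\begin{theorem}\label{th:pan}
Panyushev's Conjecture holds.
\end{theorem}

\subsection{Kreweras complementation}
Let $\ell_T$ be reflection length, and write $u\le_T w$ if $\ell_T(u)+\ell_T(u^{-1}w)=\ell_T(w)$. The \Dfn{noncrossing partitions} are $\NC(W,c)=\{w:w\le_T c\}$. The \Dfn{Kreweras complement} is $\Krew_c(w)=cw^{-1}$. We write $\supp(w)$ for the smallest $J$ with $w\in W_J$, and $c_J$ for the subword of $c$ on the letters of $J$.

A noncrossing partition $w$ is determined by the root system $\Phi_w:=\Phi\cap\operatorname{im}(w-1)$. Let $\Pi(w)$ be the simple system of $\Phi_w$ contained in $\Phi^+$. For $c=s_1\cdots s_r$ put
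\[
\rho_{s_i}:=s_r\cdots s_{i+1}\alpha_{s_i},\qquad F(c):=\{\rho_s:s\in S\}=\{\beta\in\Phi^+:c\beta\notin\Phi^+\}.
\]

There are two further cyclic actions on noncrossing partitions. Call $s$ \Dfn{initial} (resp.\ \Dfn{final}) in $c$ if some reduced word for $c$ starts (resp.\ ends) with $s$. For $s$ final, define $\Sh_s:\NC(W,c)\to\NC(W,scs)$ by
\[
\Sh_s(w):=\begin{cases} ws&\text{if $ws$ or $sws$ lies in $W_{S\setminus\{s\}}$,}\\ sws&\text{otherwise.}\end{cases}
\]
\Dfn{Cambrian rotation} is the permutation $\Camb_c:=\Sh_{s_1}\circ\cdots\circ\Sh_{s_r}$ of $\NC(W,c)$. Up to inversion, it is the map that corresponds to rotation of the cluster complex under Reading's bijection \cite{Rea,RS09,STW}.

Let $\NC_+(W,c)$ be the set of noncrossing partitions with support $S$. For $w\in\NC_+(W,c)$, the \Dfn{positive Kreweras map} $\Krew_c^+(w)$ is the element $v\in\NC(W,c)$ with
\begin{equation}\label{eq:krewplus}
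\Pi(v^{-1}c)=\Pi(w)\setminus F(c).
\end{equation}
This is the case $m=1$ of the map studied by Krattenthaler and Stump \cite{KS}, written in terms of simple systems. The existence of $v$ will also come out of our proof.

\subsection{One bijection for three actions}
Fix a partition $S=L\sqcup R$ into two sets of pairwise commuting reflections, and let $b=c_Lc_R$ be the corresponding bipartite Coxeter element. Our starting point is the main theorem of Armstrong, Stump and Thomas.

\begin{theorem}[\cite{AST}]\label{th:AST}
There are bijections $\A_J:\NN(W_J)\to\NC(W_J,b_J)$, for $J\subseteq S$, such that $\A_J(\Delta_{L\cap J})=1$, $\A_J\circ\Pan=\Krew_{b_J}\circ\A_J$, and
\[
\A_J(I)=\Big(\prod_{s\in (L\cap J)\setminus K}s\Big)\A_K(I),\qquad\text{where }K=\supp(I).
\]
\end{theorem}

We write $\A=\A_S$. This map is tied to the element $b$, is defined recursively, and does not preserve supports, since $\A(\emptyset)=c_L$.

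\begin{maintheorem}
For every finite Weyl group $W$ and every Coxeter element $c$, there is a unique bijection $\Theta_c:\NN(W)\to\NC(W,c)$ such that
\begin{enumerate}
\item $\Theta_c\circ\Pan_c=\Krew_c\circ\Theta_c$, \hfill {\em (Kreweras complement)}
\item $\supp\Theta_c(I)=\supp I$ for all $I$. \hfill {\em (support)}
\end{enumerate}
This bijection also satisfies:
\begin{enumerate}
\setcounter{enumi}{2}
\item $\Theta_c(I)=\Theta_{c_J}(I)$ if $I\subseteq\Phi_J$, \hfill {\em (parabolic restriction)}
\item $\Phi_{\Theta_c(I)}=\{c^{-i}\rho_s: i\in\Z,\ \alpha_s\notin\Pan_c^{2i+1}(I)\}$, \hfill {\em (closed formula)}
\item $\Theta_c\circ\Pan_c^+\circ\Pan_c=\Camb_c\circ\Theta_c$, \hfill {\em (Cambrian rotation)}
\item $\Theta_c\circ\Pan_c^+=\Krew_c^+\circ\Theta_c$ on $\NN_+(W)$. \hfill {\em (positive Kreweras map)}
\end{enumerate}
Moreover, explicit products of toggles conjugate $\Pan_c$ to $\Pan$ on $\NN(W)$, and $\Pan_c^+$ to $\Pan_+$ on $\NN_+(W)$.
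\end{maintheorem}

\begin{example}
In type $A_2$ with $c=s_1s_2$, we have $\Pan_c=t_{\alpha_1}t_{\alpha_1+\alpha_2}t_{\alpha_2}$, and $\Theta_c$ is given by
\[
\emptyset\mapsto1,\quad\Delta\mapsto c,\quad\{\alpha_1\}\mapsto s_1,\quad\Phi^+\mapsto s_1s_2s_1,\quad\{\alpha_2\}\mapsto s_2.
\]
The first two ideals form one orbit of $\Pan_c$ and the last three form another. The map $\Pan_c^+\Pan_c$ is a $5$-cycle, and $\Pan_c^+$ exchanges $\Delta$ and $\Phi^+$.
\end{example}

The closest earlier result is due to Dequ\^ene, Frieden, Iraci, Schreier-Aigner, Thomas and Williams \cite{DFISTW}. They proved that a unique bijection with properties (1) and (2) exists in type $A$, using families of lattice paths, and obtained type $C$ by folding. They proposed the extension to all Weyl groups as future work, and identified its first step: to find elements of the toggle group conjugating $\Pan_c$ to $\Pan_{scs}$. Proposition~\ref{prop:height} provides these elements. In type $A$, uniqueness shows that $\Theta_c$ is the inverse of their bijection. That products of toggles should realize the Kreweras complement and Cambrian rotation was conjectured by Williams \cite{W13,W14}; parts (1) and (5) confirm this in all Weyl groups. Part (6) answers the question in \cite[Section~7]{KS} asking for an equivariant bijection between $\NN_+(W)$ and $\NC_+(W,c)$.

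Some of our tools are borrowed. Conjugating toggle products by moving toggles from one end to the other goes back to \cite{SW}, and passing from $c$ to $scs$ is Reading's Cambrian recurrence, used in the present context in \cite{DFISTW}. The tracking of simple systems in Sections~\ref{sec:pos} and~\ref{sec:pan} is modelled on the configurations of \cite{Sim,BRT,KS}.

\begin{remark}
The Main Theorem and Theorem~\ref{th:pan} are deduced from Theorem~\ref{th:AST} without any case analysis or computation. The proof of Theorem~\ref{th:AST} in \cite{AST} goes type by type, with a computer check for the exceptional groups. We have not been able to remove that dependence, so a fully case-free proof remains open. We also do not treat the assertion in \cite[Conjecture~2.2]{Pan} about the average size of an antichain in a $\Pan_+$-orbit.
\end{remark}

\subsection{Cyclic sieving}
Let $W$ be irreducible with degrees $d_1,\dots,d_r$, and put
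\[
{\rm Cat}_+(W;q):=\prod_{i=1}^r\frac{1-q^{h+d_i-2}}{1-q^{d_i}}.
\]
Let $\zeta$ be a primitive $(2h-2)$-th root of unity. Krattenthaler and Stump \cite{KS} prove, type by type, that $(\Krew_c^+)^k$ has ${\rm Cat}_+(W;\zeta^k)$ fixed points on $\NC_+(W,c)$. The Main Theorem carries this over to the root poset.

\begin{corollary}
The triple $\big(\NN_+(W),{\rm Cat}_+(W;q),\Z/(2h-2)\Z\big)$, with the generator acting as $\Pan_+$, exhibits the cyclic sieving phenomenon.
\end{corollary}

\subsection{Outline}
{\bf Section~\ref{sec:nc}} collects facts about the simple systems $\Pi(w)$. In {\bf Section~\ref{sec:height}} we encode orders of toggles by height functions, and show that every Coxeter element has one. In {\bf Section~\ref{sec:bij}} we construct $\Theta_c$ and prove (1)--(4). In {\bf Section~\ref{sec:camb}} we determine the effect of omitting the toggle of a simple root, which gives (5). Part (6) is proved in {\bf Section~\ref{sec:pos}}, and Panyushev's Conjecture in {\bf Section~\ref{sec:pan}}.

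\section{Simple systems of noncrossing partitions}\label{sec:nc}

Write $\Mov(w)=\operatorname{im}(w-1)$. We use the following standard facts; see \cite[Chapter~2]{Arm}. The space $\Mov(w)$ is spanned by roots and has dimension $\ell_T(w)$. The reflection in a root $\beta$ is $\le_T w$ if and only if $\beta\in\Mov(w)$. For $u,w\in\NC(W,c)$, we have $u\le_T w$ if and only if $\Mov(u)\subseteq\Mov(w)$. Finally, $c_J\le_T c$, and $c$ fixes no nonzero vector.

\begin{lemma}\label{lem:nc}
Let $s\in S$, $J=S\setminus\{s\}$ and $w\in\NC(W,c)$.
\begin{itemize}
\item[(a)] $\NC(W,c)\cap W_J=\NC(W_J,c_J)$.
\item[(b)] $w\in W_J$ if and only if $\rho_s\in\Phi_{w^{-1}c}$.
\item[(c)] Let $s$ be final in $c$. The conditions $\alpha_s\in\Phi_w$, $\alpha_s\in\Pi(w)$ and $w\in W_Js$ are equivalent. The elements satisfying them are exactly the $xs$ with $x\in\NC(W_J,c_J)$, and $\Pi(xs)=\Pi(x)\sqcup\{\alpha_s\}$. If $s$ is initial, the same holds with $sW_J$ and $sx$.
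\item[(d)] If $\alpha_s\notin\Phi_w$, then $\Pi(sws)=s\Pi(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $w\in W_J$, then $\Mov(w)\subseteq\operatorname{span}\Delta_J=\Mov(c_J)$, so $w\le_T c_J$. The other inclusion follows from $c_J\le_T c$.

(b) Put $d=w^{-1}c$. If $wv=v$, then $(1-c^{-1})v=(1-d^{-1})v\in\Mov(d)$. The map $1-c^{-1}$ is invertible, and the fixed space of $w$ has the same dimension as $\Mov(d)$. So $wv=v$ if and only if $(1-c^{-1})v\in\Mov(d)$. Apply this to the fundamental weight $\varpi_s$, whose stabilizer is $W_J$ and which satisfies $(1-c^{-1})\varpi_s=\rho_s$.

(c) A simple root of $\Phi$ is simple in every subsystem containing it, so the first two conditions agree. If $\alpha_s\in\Phi_w$, then $s\le_T w\le_T c$, so $ws\le_T cs=c_J$. Conversely, if $x\in W_J$ then $\alpha_s\notin\Mov(x)$, so $\Mov(xs)=\Mov(x)\oplus\mathbb R\alpha_s$. If moreover $x\le_T c_J$, then $xs\le_T c$.

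The system $\Phi_x$ consists of the roots of $\Phi_{xs}$ in which $\alpha_s$ has coefficient zero. Hence $\Pi(x)$ consists of the elements of $\Pi(xs)$ with that property. By dimension there is exactly one other element, and it is $\alpha_s$. The initial case follows by taking inverses.

(d) The reflection $s$ keeps all roots of $\Phi_w\cap\Phi^+$ positive.
\end{proof}

By (b), $w$ has support $S$ if and only if $\Phi_{w^{-1}c}\cap F(c)=\emptyset$.

\section{Height functions}\label{sec:height}

\subsection{Trajectories}
Let $G$ be a finite graph with a proper $2$-colouring $p:G\to\Z/2\Z$. A \Dfn{height function} is a map $\tau:G\to\Z$ with $\tau\equiv p\pmod 2$ whose values at adjacent vertices differ by $1$. The pointwise maximum of two height functions is again one. If $v$ is a local minimum of $\tau$, then $\tau+2\delta_v$ is a height function. We call this move a \Dfn{flip}, with \Dfn{label} $(v,\tau(v))$.

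Suppose that each possible label $(v,k)$ is assigned a permutation $t_{v,k}$ of a set $X$, and that permutations at distinct non-adjacent vertices commute. A \Dfn{trajectory} is a family $(x_\tau)$ of elements of $X$, indexed by all height functions, such that $x_{\tau+2\delta_v}=t_{v,\tau(v)}(x_\tau)$ for every flip.

\begin{lemma}\label{lem:flip}
\begin{itemize}
\item[(a)] If $\tau\le\tau'$, then a sequence of flips leads from $\tau$ to $\tau'$. The composite $T(\tau,\tau')$ of the corresponding permutations does not depend on the sequence.
\item[(b)] For each $\tau$ and $x\in X$ there is a unique trajectory with $x_\tau=x$.
\item[(c)] Two height functions that agree at $v$ are connected by flips and inverse flips at vertices other than $v$.
\item[(d)] $T(\tau,\tau+2)$ applies one permutation for each vertex, in weakly increasing order of $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
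(a) Suppose $\tau\ne\tau'$. Among the vertices with $\tau(v)<\tau'(v)$, choose one minimizing $\tau(v)$. A neighbour $u$ with $\tau(u)=\tau(v)-1$ would satisfy $\tau'(u)\ge\tau'(v)-1>\tau(u)$, contradicting the choice. So we may flip at $v$ and continue by induction.

Every sequence from $\tau$ to $\tau'$ uses the same labels, namely the $(v,k)$ with $\tau(v)\le k<\tau'(v)$ and $k\equiv p(v)$. If $u,v$ are equal or adjacent and $k<l$, then $(u,k)$ must come before $(v,l)$. Thus any two sequences differ by interchanges of commuting permutations.

(b) Put $x_\sigma=T(\sigma,\sigma')^{-1}T(\tau,\sigma')x$ for any $\sigma'\ge\sigma,\tau$. By (a), this is independent of $\sigma'$ and defines the only possible trajectory.

For (c), pass through the pointwise maximum. For (d), note that flipping the vertices in this order is allowed.
\end{proof}

We apply the lemma to two graphs.

The first is the Hasse diagram of $\Phi^+$, coloured by the parity of the height $\Ht$. We call its height functions \Dfn{slices}, and we let $t_{\beta,k}=t_\beta$ act on $\NN(W)$. Write $T_\tau=T(\tau,\tau+2)$. For the slices
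\[
\tau_j:=2j+2-\Ht\qquad(j\in\Z)
\]
we have $T_{\tau_j}=\Pan$. By Lemma~\ref{lem:flip}(c), in a trajectory $(I_\tau)$, whether $\beta\in I_\tau$ depends only on $\beta$ and $\tau(\beta)$.

The second is the Dynkin diagram. Let $\varepsilon:S\to\{0,1\}$ be the indicator function of $L$. A \Dfn{section} is a height function for either of the colourings $\varepsilon$ and $\varepsilon+1$. For a section $g$, let $c_g$ be the product of the simple reflections in weakly decreasing order of $g$. Thus $c_\varepsilon=b$ and $c_{g+1}=c_g$. The local minima of $g$ are the final letters of $c_g$, the local maxima are the initial letters, and $c_{g+2\delta_s}=sc_gs$.

For a slice $\tau$ put $g_\tau(s):=(\tau(\alpha_s)-1)/2$. We call $\tau$ \Dfn{adapted} if $g_\tau$ is a section. The neighbours of $\alpha_s$ in the Hasse diagram are the roots $\alpha_s+\alpha_t$ with $t$ adjacent to $s$. For adapted $\tau$, the value at $\alpha_s+\alpha_t$ is the average of the values at $\alpha_s$ and $\alpha_t$. So $\alpha_s$ is a local minimum (resp.\ maximum) of $\tau$ exactly when $s$ is final (resp.\ initial) in $c_{g_\tau}$.

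\subsection{The height function of a Coxeter element}
For $c=s_1\cdots s_r$, let $\Omega_c$ be the skew-symmetric form with $\Omega_c(\alpha_{s_i},\alpha_{s_j})=-(\alpha_{s_i},\alpha_{s_j})$ for $i<j$. We use a result of Reading and Speyer \cite[Proposition~3.11]{RS11}, applied to $w_\circ$:
\begin{equation}\label{eq:RS}
\text{if $i<j$, then $\Omega_c(\beta_i,\beta_j)\ge0$, with strict inequality unless $\beta_i\perp\beta_j$.}
\end{equation}

\begin{lemma}\label{lem:square}
Let $\beta\in\Phi^+$, and let $s\ne t$ be in $S$.
\begin{itemize}
\item[(a)] If $\beta+\alpha_s$ is a root, then $\Omega_c(\beta,\alpha_s)\ne0$.
\item[(b)] If $\beta+\alpha_s$, $\beta+\alpha_t$ and $\beta+\alpha_s+\alpha_t$ are roots, then $\Omega_c(\beta,\alpha_s)$ and $\Omega_c(\beta+\alpha_t,\alpha_s)$ have the same sign.
\item[(c)] If $\Ht\beta\ge3$ and $\beta-\alpha_s$, $\beta-\alpha_t$ are roots, then $\beta-\alpha_s-\alpha_t\in\Phi^+$.
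\end{itemize}
\end{lemma}

\begin{proof}
(a) The roots $\beta$ and $\beta+\alpha_s$ are not both orthogonal to $\alpha_s$, and $\Omega_c(\beta,\alpha_s)=\Omega_c(\beta+\alpha_s,\alpha_s)$. Apply \eqref{eq:RS}.

(b) If $s$ and $t$ commute, the two numbers are equal. Suppose they do not. We claim that $\alpha_s$ and $\alpha_t$ have the same length. If not, we may assume, by the symmetry of the hypothesis, that $\alpha_t$ is the longer one. Then $|\langle\gamma,\alpha_t^\vee\rangle|\le1$ for all roots $\gamma\ne\pm\alpha_t$. Hence $\langle\gamma,\alpha_t^\vee\rangle=-1$ whenever $\gamma$ and $\gamma+\alpha_t$ are positive roots. Taking $\gamma=\beta$ and $\gamma=\beta+\alpha_s$ gives $\alpha_s\perp\alpha_t$, a contradiction.

Put $\kappa=(\alpha_s,\alpha_s)/2$. By the claim, $\Omega_c(\alpha_t,\alpha_s)=\pm\kappa$. Since Cartan integers are integers, $\Omega_c(\gamma,\alpha_s)\in\kappa\Z$ for every $\gamma$ in the root lattice. So our two numbers are consecutive multiples of $\kappa$. They are nonzero by (a), and therefore have the same sign.

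(c) Work in the semisimple Lie algebra $\mathfrak g$ with root system $\Phi$ and Chevalley generators $e_s,f_s$. We have $[f_t,[e_s,\mathfrak g_{\beta-\alpha_s}]]=\mathfrak g_{\beta-\alpha_t}\ne0$. Since $e_s$ and $f_t$ commute, $[f_t,\mathfrak g_{\beta-\alpha_s}]\ne0$. This space has weight $\beta-\alpha_s-\alpha_t$, which has positive height.
\end{proof}

\begin{proposition}\label{prop:height}
For each Coxeter element $c$ there is an adapted slice $\tau_c$ such that
\begin{equation}\label{eq:tau}
\tau_c(\beta)-\tau_c(\beta+\alpha_s)=\sgn\Omega_c(\beta,\alpha_s)
\end{equation}
whenever $\beta$ and $\beta+\alpha_s$ are positive roots. Any such slice satisfies $c_{g_{\tau_c}}=c$ and $T_{\tau_c}=\Pan_c$. Every section is of the form $g_\tau$ for some slice $\tau$.
\end{proposition}

\begin{proof}
Write $e(\beta,s)=\pm1$ for the right side of \eqref{eq:tau}. The roots of height at most $2$ span a subdivision of the Dynkin diagram, which is a forest. So \eqref{eq:tau} can be solved on these roots, with odd values on $\Delta$.

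We extend the solution by induction on height. Let $\Ht\gamma\ge3$, and let $\gamma-\alpha_t$ and $\gamma-\alpha_s$ be two distinct lower covers. Then $\beta=\gamma-\alpha_s-\alpha_t$ is a positive root by Lemma~\ref{lem:square}(c). The two covers prescribe the values
\[
\tau_c(\beta)-e(\beta,s)-e(\beta+\alpha_s,t)\quad\text{and}\quad\tau_c(\beta)-e(\beta,t)-e(\beta+\alpha_t,s)
\]
for $\tau_c(\gamma)$. These agree by Lemma~\ref{lem:square}(b).

If $s,t$ are adjacent and $s$ precedes $t$ in $c$, then \eqref{eq:tau} gives $\tau_c(\alpha_s)=\tau_c(\alpha_t)+2$. We are free to add an even constant to $\tau_c$ on each irreducible component. In this way $g_{\tau_c}$ can be made equal to any section $g$ with $c_g=c$.

Finally, $\Omega_c(\beta,\beta+\alpha_s)=\Omega_c(\beta,\alpha_s)$. So by \eqref{eq:RS}, of two roots related by a cover, the one with the smaller value of $\tau_c$ comes later in the list $\beta_1,\dots,\beta_N$. Hence $T_{\tau_c}$ and $\Pan_c$ apply each non-commuting pair of toggles in the same order.
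\end{proof}

If $\tau\le\tau'$, then $T(\tau,\tau')T_\tau=T(\tau,\tau'+2)=T_{\tau'}T(\tau,\tau')$. Taking $\tau=\tau_c$ and $\tau'=\tau_j$ with $j$ large, we see that $T(\tau_c,\tau_j)$ conjugates $\Pan_c$ to $\Pan$. Replacing the toggles of simple roots by the identity throughout, we get a conjugation of $\Pan_c^+$ to $\Pan_+$ on $\NN_+(W)$. This proves the last sentence of the Main Theorem.

\section{The bijection}\label{sec:bij}

\subsection{Construction}
Let $(I_\tau)$ be a trajectory of ideals, and put $x_j:=\A(I_{\tau_j})$. By Theorem~\ref{th:AST},
\[
x_{j+1}=bx_j^{-1},\qquad x_{j+2}=bx_jb^{-1}.
\]
Apply Lemma~\ref{lem:flip} to the Dynkin diagram, once for each of its two colourings, with the vertex $s$ acting on $W$ by conjugation. We obtain a unique family $(w_g)$, indexed by all sections, with
\[
w_\varepsilon=x_0,\qquad w_{\varepsilon+1}=x_1,\qquad w_{g+2\delta_s}=sw_gs\quad\text{for every flip}.
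\]
By Lemma~\ref{lem:flip}(d), $w_{g+2}=c_gw_gc_g^{-1}$. Hence $w_{\varepsilon+j}=x_j$ for all $j$. The statements
\begin{equation}\label{eq:wg}
w_g\in\NC(W,c_g),\qquad w_{g+1}=c_gw_g^{-1}
\end{equation}
hold for $g=\varepsilon+j$ and are preserved by flips and their inverses. So they hold for all $g$.

\begin{definition}
Let $\tau$ be an adapted slice and $g=g_\tau$. For $I\in\NN(W)$, take the trajectory with $I_\tau=I$, and set $\Theta_\tau(I):=w_g$.
\end{definition}

The map $\Theta_\tau:\NN(W)\to\NC(W,c_g)$ is a bijection. Indeed, it is the composite of a product of toggles, the map $\A$, possibly $\Krew_b$, and a conjugation.

The shifted family $I'_\sigma=I_{\sigma+2}$ is a trajectory, with $x'_j=x_{j+1}$ and $w'_g=w_{g+1}$. Together with \eqref{eq:wg}, this gives
\begin{equation}\label{eq:equiv}
\Theta_{\tau+2}=\Theta_\tau,\qquad\Theta_\tau\circ T_\tau=\Krew_{c_g}\circ\Theta_\tau.
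\end{equation}

\subsection{Parabolic induction}
Slices, sections and the bipartition of $S$ all restrict to parabolic subsystems. We write $\tau|J$ and $g|J$ for the restrictions.

\begin{proposition}\label{prop:parabolic}
Let $\tau$ be adapted, let $s\in S$, and put $J=S\setminus\{s\}$. Then $\alpha_s\notin I$ if and only if $\Theta_\tau(I)\in W_J$. In this case $\Theta_\tau(I)=\Theta_{\tau|J}(I)$.
\end{proposition}

\begin{proof}
Suppose $\alpha_s\notin I$. Consider the trajectory with $I_\tau=I$, and put $g=g_\tau$ and $j=g(s)$. Let $\Sigma$ be the set of slices $\sigma$ with $\sigma(\alpha_s)=2j+1$. It contains both $\tau$ and $\tau_j$. For $\sigma\in\Sigma$ we have $\alpha_s\notin I_\sigma$, that is, $I_\sigma\subseteq\Phi_J$.

Let $(I'_\sigma)$ be the trajectory for $\Phi_J$ with $I'_{\tau|J}=I$, and let $x'_i$ and $w'_g$ be the elements of $W_J$ attached to it. We claim that
\[
I_\sigma=I'_{\sigma|J}\qquad\text{for all }\sigma\in\Sigma.
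\]
By Lemma~\ref{lem:flip}(c), it suffices to check that this equality is preserved by a flip or inverse flip at a root $\beta\ne\alpha_s$. If $\beta\notin\Phi_J$, then $\beta>\alpha_s$, so $t_\beta$ fixes $I_\sigma$; and $\sigma|J$ does not change. If $\beta\in\Phi_J$, then the flip restricts to a flip of $\sigma|J$, and $t_\beta$ acts on $I_\sigma$ as the toggle of $\Phi_J^+$. This proves the claim.

Take $\sigma=\tau_j$. Comparing the recursions for $\A_S$ and $\A_J$ in Theorem~\ref{th:AST} gives $x_j=s^{\varepsilon(s)}x'_j$. If $s\in R$, this says $x_j=x'_j$. If $s\in L$, then $b=sb_J$, and
\[
x_{j-1}=x_j^{-1}b=(x'_j)^{-1}b_J=x'_{j-1}.
\]
In both cases the section $g_0=\varepsilon+j-\varepsilon(s)$ satisfies $g_0(s)=j$ and $w_{g_0}=w'_{g_0|J}$.

The sections $g$ and $g_0$ agree at $s$, so they belong to the same colouring. By Lemma~\ref{lem:flip}(c), they are connected by flips and inverse flips at vertices of $J$. Each of these conjugates $w$ and $w'$ by the same simple reflection. Therefore $w_g=w'_{g|J}$, that is, $\Theta_\tau(I)=\Theta_{\tau|J}(I)$.

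It follows that $\Theta_\tau$ maps $\NN(W_J)$ onto $\NC(W_J,c_{g|J})$. By Lemma~\ref{lem:nc}(a), this set is $\NC(W,c_g)\cap W_J$. The converse now follows from the injectivity of $\Theta_\tau$.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of parts (1)--(4) of the Main Theorem]
Put $\Theta_c:=\Theta_{\tau_c}$. Part (1) follows from \eqref{eq:equiv} and Proposition~\ref{prop:height}. Part (2) follows from Proposition~\ref{prop:parabolic}.

Let $\Theta$ be any bijection satisfying (1) and (2), and let $w=\Theta(I)$. For $v=\Krew_c^{2i+1}(w)$ we have $v^{-1}c=c^iwc^{-i}$. So Lemma~\ref{lem:nc}(b) gives
\[
\alpha_s\notin\Pan_c^{2i+1}(I)\iff s\notin\supp(v)\iff c^{-i}\rho_s\in\Phi_w.
\]
Every root has the form $c^{-i}\rho_s$ \cite[VI, \S1.11, Proposition~33]{Bou}. This proves (4) for $\Theta$. Since $\Phi_w$ determines $w$, it also proves uniqueness.

For $J=S\setminus\{s\}$, the form $\Omega_{c_J}$ is the restriction of $\Omega_c$. So $\tau_c|J$ satisfies \eqref{eq:tau} for $c_J$, and $\Theta_{\tau_c|J}=\Theta_{c_J}$ by uniqueness. Part (3) follows from Proposition~\ref{prop:parabolic} by removing one simple reflection at a time.
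\end{proof}

\begin{remark}
The same argument removes the recursion from Theorem~\ref{th:AST}. We have $\alpha_s\notin I_{\tau_j}$ if and only if $x_{j-\varepsilon(s)}\in W_{S\setminus\{s\}}$. Hence, with $\rho_s$ computed for $b$,
\[
\Phi_{\A(I)}=\{b^{-i}\rho_s: i\in\Z,\ \alpha_s\notin\Pan^{2i+1+\varepsilon(s)}(I)\}.
\]
\end{remark}

\section{Cambrian rotation}\label{sec:camb}

In this section and the next, $J=S\setminus\{s\}$. For $s$ initial in $c$, let $\lambda_s$ be the involution of $\NC(W,c)$ that exchanges $x$ and $sx$ for each $x\in\NC(W_J,c_J)$ and fixes all other elements. For $s$ final, let $\mu_s$ similarly exchange $x$ and $xs$. By Lemma~\ref{lem:nc}(a) and (c),
\begin{equation}\label{eq:sh}
\Sh_s(w)=\lambda_s(sws).
\end{equation}

\begin{proposition}\label{prop:simple}
Let $\tau$ be adapted and $c=c_{g_\tau}$. If $s$ is initial in $c$, then $\Theta_\tau\circ t_{\alpha_s}=\lambda_s\circ\Theta_\tau$. If $s$ is final, then $\Theta_\tau\circ t_{\alpha_s}=\mu_s\circ\Theta_\tau$.
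\end{proposition}

\begin{proof}
The toggle $t_{\alpha_s}$ exchanges $I$ and $I\cup\{\alpha_s\}$ for $I\in\NN(W_J)$, and fixes all other ideals. Since $\Theta_\tau$ is a bijection taking $\NN(W_J)$ onto $\NC(W_J,c_J)$, it suffices to compute $\Theta_\tau(I\cup\{\alpha_s\})$ for $I\in\NN(W_J)$. Write $T'=T_{\tau|J}$. By \eqref{eq:equiv} and Proposition~\ref{prop:parabolic}, $\Theta_\tau(T'I)=c_J\Theta_\tau(I)^{-1}$.

If $s$ is initial, then $t_{\alpha_s}$ may be applied last in $T_\tau$. Until then, no root above $\alpha_s$ can be added to $I$. Hence $T_\tau I=T'I\cup\{\alpha_s\}$, and
\[
\Theta_\tau(T'I\cup\{\alpha_s\})=c\,\Theta_\tau(I)^{-1}=s\,\Theta_\tau(T'I).
\]
This suffices, because $T'$ permutes $\NN(W_J)$.

If $s$ is final, then $t_{\alpha_s}$ may be applied first, so $T_\tau(I\cup\{\alpha_s\})=T'I$. Thus $c\,\Theta_\tau(I\cup\{\alpha_s\})^{-1}=c_J\Theta_\tau(I)^{-1}$. As $c=c_Js$, we get $\Theta_\tau(I\cup\{\alpha_s\})=\Theta_\tau(I)s$.
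\end{proof}

Now let $Z$ be a set of labels of the form $(\alpha_s,k)$. A \Dfn{$Z$-trajectory} is a trajectory of ideals in which the labels in $Z$ act as the identity and all other labels act as toggles. Given a $Z$-trajectory $(I_\tau)$ and a section $g$, we now put
\[
w_g:=\Theta_\tau(I_\tau),\qquad\text{where }g_\tau=g.
\]
Such a slice $\tau$ exists by Proposition~\ref{prop:height}. The choice does not matter. Two such slices are connected, through their maximum, by flips at non-simple roots, and along these flips a $Z$-trajectory agrees with an ordinary one.

\begin{lemma}\label{lem:step}
Let $s$ be a local minimum of the section $g$, and put $j=g(s)$. Then $w_{g+2\delta_s}$ is obtained from $w_g$ by the following steps, in order:
\begin{itemize}
\item apply $\mu_s$ if $(\alpha_s,2j+1)\in Z$;
\item conjugate by $s$;
\item apply $\lambda_s$ if $(\alpha_s,2j+3)\in Z$.
\end{itemize}
\end{lemma}

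\begin{proof}
Choose slices $\tau,\tau'$ with $g_\tau=g$ and $g_{\tau'}=g+2\delta_s$. Replacing $\tau'$ by $\max(\tau,\tau')$, we may assume $\tau\le\tau'$. Between $\tau$ and $\tau'$, the only labels at simple roots are $(\alpha_s,2j+1)$ and $(\alpha_s,2j+3)$. The root $\alpha_s$ is a local minimum of $\tau$ and a local maximum of $\tau'$. So we may perform one of these two flips first and the other last.

When nothing is omitted, we therefore have $T(\tau,\tau')=t_{\alpha_s}Mt_{\alpha_s}$, where $M$ is a product of toggles of non-simple roots. By construction, $\Theta_{\tau'}T(\tau,\tau')\Theta_\tau^{-1}$ is conjugation by $s$. Omitting the first or last factor amounts to composing with $t_{\alpha_s}$ on that side. Now apply Proposition~\ref{prop:simple} to $\tau$ and to $\tau'$.
\end{proof}

\begin{proof}[Proof of part (5) of the Main Theorem]
Let $\tau=\tau_c$, $g=g_\tau$ and $Z=\{(\alpha_s,\tau(\alpha_s)+2):s\in S\}$. Every $Z$-trajectory satisfies $I_{\tau+4}=\Pan_c^+\Pan_c(I_\tau)$.

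On the other hand, $g+2$ is reached from $g$ by flipping $s_r,\dots,s_1$ in turn. By Lemma~\ref{lem:step} and \eqref{eq:sh}, these flips act as $\Sh_{s_r},\dots,\Sh_{s_1}$. So $w_{g+2}=\Camb_c(w_g)$. Since $\Theta_{\tau+4}=\Theta_\tau=\Theta_c$, the result follows.
\end{proof}

\section{The positive Kreweras map}\label{sec:pos}

From now on $Z$ consists of all labels at simple roots. A \Dfn{positive trajectory} is a $Z$-trajectory whose ideals contain $\Delta$. For such a trajectory, every $w_g$ has support $S$, and
\[
I_{\tau_{j+1}}=\Pan_+(I_{\tau_j}),\qquad I_{\tau_c+2}=\Pan_c^+(I_{\tau_c}).
\]
Call $(s,j)\in S\times\Z$ a \Dfn{contact} if each root $\alpha_s+\alpha_t$ is absent from $I_\tau$ whenever $\tau(\alpha_s+\alpha_t)=2j+2$. Let $E(s,j)$ be $\{\alpha_s\}$ if $(s,j)$ is a contact, and $\emptyset$ otherwise.

\begin{lemma}\label{lem:track}
Fix a positive trajectory. Let $s$ be a local minimum of a section $g$, and put $j=g(s)$ and $g'=g+2\delta_s$. Write $c=c_g$, $c'=scs$, $w=w_g$, $w'=w_{g'}$ and $\rho=c_J^{-1}\alpha_s$. Then:
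\begin{itemize}
\item[(a)] $\Pi(w)\cap\{\alpha_s\}=E(s,j)$ and $\Pi(w')\cap\{\alpha_s\}=E(s,j+1)$;
\item[(b)] $\Pi(w')\setminus\{\alpha_s\}=s\big(\Pi(w)\setminus\{\alpha_s\}\big)$;
\item[(c)] $\Pi(w'^{-1}c')=\big(s\Pi(w^{-1}c)\cup E(s,j)\big)\setminus\{\rho\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Note first that $c=c_Js$ and $c'=sc_J$, so
\begin{equation}\label{eq:F}
F(c)=\{\alpha_s\}\sqcup sF(c_J),\qquad F(c')=F(c_J)\sqcup\{\rho\}.
\end{equation}

(a) If $g_\tau=g$, then $\tau$ takes the value $2j+2$ at every neighbour of $\alpha_s$. So $(s,j)$ is a contact if and only if $t_{\alpha_s}$ removes $\alpha_s$ from $I_\tau$. By Proposition~\ref{prop:simple}, this means $w\in W_Js$. By Lemma~\ref{lem:nc}(c), it means $\alpha_s\in\Pi(w)$. The argument for $w'$ is the same, since the neighbours of $\alpha_s$ then have the value $2j+4$.

(b) Put $y=\mu_s(w)$ and $y'=\lambda_s(w')$. By Lemma~\ref{lem:step}, $y'=sys$. As $w$ and $w'$ have support $S$, Lemma~\ref{lem:nc}(c) gives $\Pi(y)=\Pi(w)\setminus\{\alpha_s\}$ and $\Pi(y')=\Pi(w')\setminus\{\alpha_s\}$. Apply Lemma~\ref{lem:nc}(d) to $y$.

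(c) Put $d=w^{-1}c$, $d'=w'^{-1}c'$ and $z=y'^{-1}c'$. By Lemma~\ref{lem:nc}(b), $\Phi_d$ is disjoint from $F(c)$, and $\Phi_{d'}$ is disjoint from $F(c')$. In particular $\alpha_s\notin\Phi_d$, so $\Pi(sds)=s\Pi(d)$.

We first show that
\[
\Pi(z)=s\Pi(d)\cup E(s,j).
\]
If $(s,j)$ is not a contact, then $y=w$ and $z=sds$. If it is a contact, then $w=ys$ with $y\in\NC(W_J,c_J)$. In this case $sds=y^{-1}c_J\in\NC(W_J,c_J)$ and $z=s\cdot sds$, so Lemma~\ref{lem:nc}(c) applies.

It remains to show that $\Pi(d')=\Pi(z)\setminus\{\rho\}$. If $(s,j+1)$ is not a contact, then $z=d'$, and $\rho\notin\Phi_{d'}$ by \eqref{eq:F}.

If $(s,j+1)$ is a contact, then $w'=sy'$ with $y'\in\NC(W_J,c_J)$. Hence $d'=y'^{-1}c_J$, and
\[
c_Jzc_J^{-1}=us,\qquad\text{where }u=c_Jd'c_J^{-1}\in\NC(W_J,c_J).
\]
Since $\Phi_{d'}$ is disjoint from $F(c_J)$, we have $\Pi(u)=c_J\Pi(d')$. By Lemma~\ref{lem:nc}(c), $\Pi(us)=c_J\Pi(d')\sqcup\{\alpha_s\}$. Applying $c_J^{-1}$, we find that $\Pi(d')\sqcup\{\rho\}$ is a simple system of $\Phi_z$. It consists of positive roots, so it equals $\Pi(z)$.
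\end{proof}

\begin{proof}[Proof of part (6) of the Main Theorem]
Fix a positive trajectory. For each section $g$ put
\[
P(g):=\Pi(w_g)\setminus F(c_g),\qquad Q(g):=\Pi(w_{g+1}^{-1}c_g).
\]
We claim that $P(g)=Q(g)$. Consider a flip from $g$ to $g'$ as in Lemma~\ref{lem:track}. Parts (a) and (b) of that lemma, together with \eqref{eq:F}, give
\[
P(g')=\big(sP(g)\cup E(s,j+1)\big)\setminus\{\rho\}.
\]
Part (c), applied to the flip from $g+1$ to $g'+1$, gives the same recurrence for $Q$. So the symmetric difference $D(g)$ of $P(g)$ and $Q(g)$ satisfies $D(g')\subseteq sD(g)$.

Flipping every vertex once gives $D(g+2)\subseteq c_gD(g)$. Hence, if $\beta\in D(g)$, then $c_g^{-k}\beta\in D(g-2k)\subseteq\Phi^+$ for all $k\ge0$. The sum of the $c_g$-orbit of $\beta$ would then be a nonzero vector fixed by $c_g$, which is impossible. This proves the claim.

Now let $I\in\NN_+(W)$. Take the positive trajectory with $I_{\tau_c}=I$, and let $g=g_{\tau_c}$. Then $w_g=\Theta_c(I)$, and $w_{g+1}=\Theta_c(\Pan_c^+I)$ by \eqref{eq:equiv}. The equality $P(g)=Q(g)$ is exactly \eqref{eq:krewplus}. This completes the proof of the Main Theorem.
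\end{proof}

\section{A proof of Panyushev's Conjecture}\label{sec:pan}

Let $W$ be irreducible, and write $\psi=-w_\circ$. This is an automorphism of the root poset, and it permutes $S$ by the rule $\alpha_{\psi(s)}=\psi(\alpha_s)$.

Let $(X_k)_{k\in\Z}$ be one of the two sequences that alternate between $L$ and $R$, and let $\sigma_k$ be the product of the reflections in $X_k$. We use the classical fact that any product of $h$ consecutive factors $\sigma_{k+h-1}\cdots\sigma_{k+1}\sigma_k$ is a reduced expression for $w_\circ$ \cite[V, \S6, Exercise~2]{Bou}.

\begin{proposition}\label{prop:contacts}
A positive trajectory is determined by its set of contacts. Moreover, $(s,j)$ is a contact if and only if $(\psi(s),j+h-1)$ is.
\end{proposition}

\begin{proof}
Let $g_k$ be the section equal to $k$ on $X_k$ and to $k+1$ on $X_{k+1}$, and put $\Pi_k=\Pi(w_{g_k})$. We pass from $g_k$ to $g_{k+1}$ by flipping the vertices of $X_k$, whose simple roots are pairwise orthogonal. Lemma~\ref{lem:track}(a) and (b) therefore give the following.
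\begin{itemize}
\item[(i)] For $s\in X_k$, we have $\alpha_s\in\Pi_k$ if and only if $(s,k)$ is a contact, and $\alpha_s\in\Pi_{k+1}$ if and only if $(s,k+1)$ is a contact.
\item[(ii)] For $\beta\in\Phi^+\setminus\Delta_{X_k}$, we have $\beta\in\Pi_k$ if and only if $\sigma_k\beta\in\Pi_{k+1}$.
\end{itemize}
Note that $\Delta_{X_k}$ is exactly the set of positive roots that $\sigma_k$ makes negative.

Let $\beta\in\Phi^+$, and apply $\sigma_0,\sigma_1,\dots$ to it in turn. It becomes negative within $h$ steps. Just before this first happens, it equals some $\alpha_s$ with $s\in X_k$, where $\sigma_k$ is the next factor. By (i) and (ii), $\beta\in\Pi_0$ if and only if $(s,k)$ is a contact. So the contacts determine $\Pi_0$, hence $w_{g_0}$, and hence the trajectory.

For the second statement, put $k=j-1$, and choose the alternating sequence so that $s\in X_k$. By reducedness, the roots $\gamma_i=\sigma_{k+i}\cdots\sigma_{k+1}\alpha_s$ are positive for $0\le i\le h-1$. Also
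\[
\gamma_{h-1}=-\sigma_{k+h-1}\cdots\sigma_{k+1}\sigma_k\alpha_s=\alpha_{\psi(s)},\qquad\sigma_{k+h}\gamma_{h-1}=w_\circ\alpha_s\notin\Phi^+.
\]
Thus $\psi(s)\in X_{k+h}$. Applying (ii) $h-1$ times shows that $\alpha_s\in\Pi_{k+1}$ if and only if $\alpha_{\psi(s)}\in\Pi_{k+h}$. By (i), this says that $(s,k+1)$ is a contact if and only if $(\psi(s),k+h)$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pan}]
Let $I\in\NN_+(W)$, and take the positive trajectory with $I_{\tau_0}=I$. Since $\psi$ is an involutive automorphism of the root poset, the family
\[
I'_\tau:=\psi\big(I_{\tau\circ\psi+2(h-1)}\big)
\]
is also a positive trajectory. It has a contact at $(s,j)$ exactly when the original one has a contact at $(\psi(s),j+h-1)$. By Proposition~\ref{prop:contacts}, the two trajectories are equal. Evaluating at $\tau_0$ gives $I=\psi(\Pan_+^{h-1}I)$, so $\Pan_+^{h-1}=\psi$.

The ideals $\{\beta\in\Phi^+:\Ht\beta\le k\}$, for $1\le k\le h-1$, form a $\Pan_+$-orbit of size $h-1$. So the order of $\Pan_+$ is $h-1$ if $\psi$ acts trivially on $\NN_+(W)$, and $2h-2$ otherwise. Considering principal ideals of $\Phi^+\setminus\Delta$, we see that $\psi$ acts trivially exactly when it fixes every non-simple positive root.
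\end{proof}

\begin{thebibliography}{99}

\bibitem{Arm} D.~Armstrong, \emph{Generalized noncrossing partitions and combinatorics of Coxeter groups}, Mem. Amer. Math. Soc. \textbf{202} (2009), no.~949.

\bibitem{AST} D.~Armstrong, C.~Stump, and H.~Thomas, \emph{A uniform bijection between nonnesting and noncrossing partitions}, Trans. Amer. Math. Soc. \textbf{365} (2013), 4121--4151; arXiv:1101.1277.

\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem{BRT} A.~B.~Buan, I.~Reiten, and H.~Thomas, \emph{From $m$-clusters to $m$-noncrossing partitions via exceptional sequences}, Math. Z. \textbf{271} (2012).

\bibitem{CF} P.~J.~Cameron and D.~G.~Fon-Der-Flaass, \emph{Orbits of antichains revisited}, European J. Combin. \textbf{16} (1995), 545--554.

\bibitem{Sim} R.~Coelho Sim\~oes, \emph{Hom-configurations and noncrossing partitions}, J. Algebraic Combin. \textbf{35} (2012).

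\bibitem{DFISTW} B.~Dequ\^ene, G.~Frieden, A.~Iraci, F.~Schreier-Aigner, H.~Thomas, and N.~Williams, \emph{Charmed roots and the Kroweras complement}, arXiv:2212.14831.

\bibitem{KS} C.~Krattenthaler and C.~Stump, \emph{Positive $m$-divisible non-crossing partitions and their Kreweras maps}, arXiv:2506.14996.

\bibitem{Pan} D.~I.~Panyushev, \emph{On orbits of antichains of positive roots}, European J. Combin. \textbf{30} (2009), 586--594.

\bibitem{Rea} N.~Reading, \emph{Clusters, Coxeter-sortable elements and noncrossing partitions}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5931--5958.

\bibitem{RS09} N.~Reading and D.~E.~Speyer, \emph{Cambrian fans}, J. Eur. Math. Soc. \textbf{11} (2009), 407--447.

\bibitem{RS11} N.~Reading and D.~E.~Speyer, \emph{Sortable elements in infinite Coxeter groups}, Trans. Amer. Math. Soc. \textbf{363} (2011), 699--761.

\bibitem{SW} J.~Striker and N.~Williams, \emph{Promotion and rowmotion}, European J. Combin. \textbf{33} (2012), 1919--1942.

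\bibitem{STW} C.~Stump, H.~Thomas, and N.~Williams, \emph{Cataland: why the Fuss?}, arXiv:1503.00710.

\bibitem{W13} N.~Williams, \emph{Cataland}, Ph.D. thesis, University of Minnesota, 2013.

\bibitem{W14} N.~Williams, \emph{Bijactions in Cataland}, FPSAC 2014, DMTCS Proc. AT (2014), 597--608.

\end{thebibliography}

\end{document}
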